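\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\vt}{\vartheta}

\title[Approximation by divisors]{On Diophantine approximation by the
divisors of a typical integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real number $\vt$ and a positive integer $n$ determine $\tau(n)$ points
$d\vt \bmod 1$, one for each divisor $d$ of $n$. Kerner and Tenenbaum
proved, under a Diophantine condition on $\vt$, that for almost all $n$
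the nearest of these to the origin is at distance $\tau(n)^{-1+o(1)}$.
Tenenbaum asked for the exact set of $\vt$ with this property.

We show that it consists of the irrationals whose continued fraction
denominators satisfy $\log q_{j+1}\le q_j^{1/\log 2+o(1)}$. In fact we
find the normal size of the distance, up to a factor $(\log n)^{o(1)}$,
for {\em every} irrational $\vt$. For a class containing the algebraic
irrationals and almost all real numbers, we also show that the rescaled
distance has an exponential limit law, and that the discrepancy of the
points is normally $\tau(n)^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\vt$ be a real number, and let $\|t\|$ denote the distance from $t$
to the nearest integer. For $n\ge1$ put
$$
\rho(n):=\min_{d\mid n}\|d\vt\|.
$$
The minimum is over $\tau(n)$ divisors, and by the theorem of Hardy and
Ramanujan, $\tau(n)=(\log n)^{\log 2+o(1)}$ for {\em almost all} $n$,
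i.e.\ as $n\to\infty$ in a set of natural density one. If the points
$d\vt \bmod 1$ were random, then $\rho(n)$ would be about $1/\tau(n)$.

\begin{definition}
We call $\vt$ {\bf regular} if $\rho(n)=\tau(n)^{-1+o(1)}$ for almost
all $n$.
\end{definition}

A rational number $a/q$ is not regular, since $\rho(n)$ is then either
$0$ or at least $1/q$. For irrational $\vt$ let $1=q_0\le q_1<q_2<\cdots$
be the denominators of its continued fraction convergents. Kerner and
Tenenbaum \cite{KT} proved that $\vt$ is regular if
\begin{equation}
\label{eq:KT}
\log q_{j+1}\le(\log q_j)^{1+o(1)},
\end{equation}
and observed that some irrationals are not regular. In his survey
\cite{T13}, Tenenbaum posed the problem of determining the set of regular
numbers exactly. Our first result solves it. Define
$$
\lambda(\vt):=\limsup_{j\to\infty}\frac{\log\log q_{j+1}}{\log q_j}
\in[0,\infty].
$$

\begin{thm}
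\label{thm:regular}
A real number $\vt$ is regular if and only if it is irrational and
$$
\lambda(\vt)\le\frac1{\log 2}.
$$
\end{thm}

Condition \eqref{eq:KT} forces $\lambda(\vt)=0$. By contrast, since
$1/\log2=1.4426\ldots$, Theorem \ref{thm:regular} allows $q_{j+1}$ to be
{\em exponentially large} in $q_j$.

\subsection{The normal order for an arbitrary irrational}

Theorem \ref{thm:regular} follows from a formula that needs no
Diophantine assumption. For $x\ge1$ let
\begin{equation}
\label{eq:E}
E(x):=\max_{q_j\le x}\ \min\left\{q_j,\
\left(\log\frac{3x}{q_j}\right)^{\log2}\right\}.
\end{equation}

\begin{thm}
\label{thm:order}
Let $\vt$ be irrational. Then for almost all $n$,
$$
\rho(n)=\frac{(\log n)^{o(1)}}{E(n)}.
$$
\end{thm}

Thus, for irregular irrational $\vt$, the exponent
$-\log\rho(n)/\log\log n$ is still concentrated on each dyadic range of
$n$, but its value oscillates from range to range. We shall see that its
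limit points fill the interval $[1/\lambda(\vt),\log2]$.

\subsection{Limit laws}

The factor $(\log n)^{o(1)}$ can be removed under a condition weaker than
\eqref{eq:KT}. We call an irrational $\vt$ {\em tame} if there is a
constant $C\ge1$ such that
\begin{equation}
\label{eq:tame}
\log q_{j+1}\le(\log q_j)^{C}
\end{equation}
for all large $j$. The correct normalization counts reduced fractions
only, so we replace $\tau(n)$ by
$$
\Phi(n):=\sum_{d\mid n}\frac{\varphi(d)}d .
$$

\begin{thm}
\label{thm:exp}
If $\vt$ is tame, then for every $t>0$,
$$
\lim_{x\to\infty}\frac1x\,\#\{n\le x:\ \Phi(n)\rho(n)>t\}=\exp(-2t).
$$
\end{thm}

We have $\varphi(n)/n\le\Phi(n)/\tau(n)\le1$, and $n/\varphi(n)$ is
bounded on average. Hence, for tame $\vt$ and any function
$\xi(n)\to\infty$, almost all $n$ satisfy
$1/\xi(n)\le\tau(n)\rho(n)\le\xi(n)$.

The same argument describes the points $d\vt$ on the whole circle. Write
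$e(t)=\exp(2\pi it)$, and define the discrepancy
$$
\Delta(n):=\sup_I\big|\#\{d\mid n:\ d\vt\in I\}-|I|\,\tau(n)\big|,
$$
where $I$ runs over the arcs of $\R/\Z$.

\begin{thm}
\label{thm:gauss}
Let $\vt$ be tame. If $n$ is chosen uniformly from $[1,x]$, then
$\tau(n)^{-1/2}\sum_{d\mid n}e(d\vt)$ converges in law, as $x\to\infty$,
to a standard complex Gaussian. Further, for any $\xi(n)\to\infty$,
almost all $n$ satisfy
$$
\frac{\sqrt{\tau(n)}}{\xi(n)}\le\Delta(n)\le
\xi(n)\sqrt{\tau(n)}\,\log\log n .
$$
\end{thm}

Theorem \ref{thm:order} shows that some Diophantine condition is needed
in the last two theorems. We do not claim that \eqref{eq:tame} is the
weakest possible.

\subsection{Discussion}

Uniform distribution on divisors is treated in the book of Hall and
Tenenbaum \cite{HT}. Dupain, Hall and Tenenbaum \cite{DHT} proved that
$\Delta(n)=o(\tau(n))$ for almost all $n$ whenever $\vt$ is irrational.
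For Diophantine $\vt$, Tenenbaum \cite{T96} saved a power of $\tau(n)$ on
a set of logarithmic density one, and the correct exponent for $\rho(n)$
was then found in \cite{KT}. To our knowledge Theorems \ref{thm:exp} and
\ref{thm:gauss} are new even for $\vt=\sqrt2$.

Necessity is the easier half of Theorem \ref{thm:regular}, and the
obstruction behind it was noticed in \cite{KT}. If $n\le q_{j+1}/2$ and
$q_j\nmid n$, then $\rho(n)\ge1/(2q_j)$. This rules out regularity when
$\log q_{j+1}>q_j^{(1+\epsilon)/\log2}$ infinitely often. The content of
the theorem is that there is no other obstruction.

To find a good divisor of $n\le x$ we use two arguments, according to the
size of the relevant denominator $q$. If $q<(\log x)^{22}$, we use that
the distribution of the divisors in $(\Z/q\Z)^\times$ is a convolution of
measures attached to the prime factors, and that the primes are
equidistributed in this group. This is the method of Erd\H{o}s and
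R\'enyi \cite{ER}, which Erd\H{o}s \cite{E65} applied to divisors in
residue classes. If $q\ge(\log x)^{22}$, we split $n$ into a smooth part
and a rough part, as in Daboussi's work \cite{Dab}, and bound a variance
over the rough part. The divisors of the smooth part may be far larger
than $q$, so some of the exponential sums that arise have no cancellation.
Their frequencies are $q$-separated, however, and this is enough to make
their total contribution negligible.

\subsection{Outline}

Section \ref{sec:examples} studies the function $E$, deduces Theorem
\ref{thm:regular} from Theorem \ref{thm:order}, and gives examples. The
standard results that we need are collected in Section
\ref{sec:background}. Theorem \ref{thm:order} is proved in Section
\ref{sec:order}, and Theorems \ref{thm:exp} and \ref{thm:gauss} in
Section \ref{sec:laws}, with one technical lemma left to the appendix.

\section{Examples of regular and irregular numbers}
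\label{sec:examples}

\subsection{Conventions}

From now on $\vt$ is a fixed irrational, and a {\em denominator} means
one of the $q_j$. The parameter $x$ tends to infinity, and
$$
L:=\log\log x .
$$
The letter $p$ denotes a prime, and $\omega(n)$, $\Omega(n)$ count the
prime factors of $n$ without and with multiplicity. We write $n_z$ for
the largest divisor of $n$ whose prime factors are all at most $z$, and
call $n$ {\em $z$-rough} if $n_z=1$.

\subsection{The function $E$}

\begin{lem}
\label{lem:E}
The function $E$ is non-decreasing, and for $x\ge2$,
$$
1\le E(x)\le(\log3x)^{\log2},\qquad E(x)\le2E(x/2).
$$
The limit points of $\log E(x)/\log\log x$ form the interval
$$
\big[\min\{\log2,1/\lambda(\vt)\},\ \log2\big].
$$
\end{lem}

\begin{proof}
Monotonicity and the first two inequalities are clear. On passing from
$x/2$ to $x$, each old term in \eqref{eq:E} grows by a factor less than
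$2$, and each new term is less than $2$. This gives the third inequality,
and shows that the limit points form an interval.

Since $E(q_j^2)\ge(\log q_j)^{\log2}$, the right endpoint is $\log2$.
Since $E(q_{j+1})\le q_j$ for large $j$, the left endpoint is at most
$1/\lambda(\vt)$. Finally, suppose that $\lambda(\vt)<\lambda'<\infty$,
and choose $j$ with $q_j\le\sqrt x<q_{j+1}$. For large $x$ we have
$\frac12\log x\le q_j^{\lambda'}$, and the $j$-th term of \eqref{eq:E}
gives $E(x)\ge(\frac12\log x)^{\min\{\log2,1/\lambda'\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular} assuming Theorem
\ref{thm:order}]
By Theorem \ref{thm:order}, $\vt$ is regular if and only if
$E(n)=(\log n)^{\log2+o(1)}$ on a set of density one. Such a set meets
$[x/2,x]$ for all large $x$. By Lemma \ref{lem:E}, regularity is
therefore equivalent to $\log E(x)/\log\log x\to\log2$, and hence to
$\lambda(\vt)\le1/\log2$.
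\end{proof}

\subsection{Some examples}

Every irrational that is not a Liouville number has
$\log q_{j+1}\ll\log q_j$, and so is tame and regular. This covers the
algebraic irrationals and almost all real numbers.

Given $\lambda>0$, let $\vt_\lambda$ have the partial quotients
$a_{j+1}=\lfloor\exp(q_j^\lambda)\rfloor$, defined recursively. Then
$\lambda(\vt_\lambda)=\lambda$, so none of these numbers satisfies
\eqref{eq:KT}. The number $\vt_1$ is regular, and so is the borderline
example $\vt_{1/\log2}$. The number $\vt_2$ is not: for every
$\kappa\in[1/2,\log2]$ there is a sequence of values of $x$ along which
$\rho(n)=(\log x)^{-\kappa+o(1)}$ for all but $o(x)$ integers $n\le x$.

\section{Background from number theory}
\label{sec:background}

\subsection{Continued fractions and Bohr sets}

If $a/q$ is a convergent of $\vt$ and $Q$ is the next denominator, then
\begin{equation}
\label{eq:cf}
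\Big|\vt-\frac aq\Big|<\frac1{qQ},
\qquad\text{and}\qquad
\|N\vt\|>\frac1{2q}\quad\text{for }1\le N<q .
\end{equation}
For $\delta>0$ let $\Nc(\delta):=\{d\ge1:\ \|d\vt\|\le\delta\}$.

\begin{lem}
\label{lem:bohr}
Let $0<\delta\le1/4$, and let $q\le1/(4\delta)<Q$ be consecutive
denominators.
\begin{enumerate}
\item If $d\in\Nc(\delta)$, then $q\mid d$ or $d>Q/2$.
\item If $D\ge Q/2$, then $\#(\Nc(2\delta)\cap[1,2D])\le48\delta D$.
\end{enumerate}
\end{lem}

\begin{proof}
If $q\nmid d$ and $d\le Q/2$, then \eqref{eq:cf} gives
$\|d\vt\|\ge1/q-1/(2q)>\delta$. For the second part, \eqref{eq:cf} shows
that the points $d\vt$ are $1/(2Q)$-separated as $d$ runs over $Q$
consecutive integers. At most $8\delta Q+1\le12\delta Q$ of these $d$ lie
in $\Nc(2\delta)$, and $[1,2D]$ is covered by at most $4D/Q$ such blocks.
\end{proof}

Note that $q\to\infty$ as $\delta\to0$, so that the multiples of $q$ will
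always be an admissible exceptional set.

\subsection{The prime factors of a typical integer}

We use three classical facts; see \cite{Ell,T99,T15}.

\begin{itemize}
\item[(A1)] The mean of $\log n_z$ over $n\le x$ is $O(\log z)$. Hence
$n_z\le z^U$ for all but $O(x/U)$ integers $n\le x$.

\item[(A2)] (Tur\'an--Kubilius.) Given $3\le z\le x$, both $\omega(n_z)$
and $\Omega(n_z)$ are $\log\log z+O(L^{2/3})$ for all but $O(xL^{-1/3})$
integers $n\le x$.

\item[(A3)] (The Kubilius model.) Let $\log z=o(\log x)$ and let $n\le x$
be uniformly random. The exponents of the primes $p\le z$ in $n$ are
jointly within $o(1)$, in total variation, of independent random
variables $v_p$ with $\mathbb P(v_p\ge k)=p^{-k}$.
\end{itemize}

\subsection{Sieves and exponential sums}

The first two statements below are standard upper bound sieves
\cite[Chapter 6]{IK}. The third is Vinogradov's estimate
\cite[Chapter 25]{Dav}. All implied constants in them are absolute.

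\begin{itemize}
\item[(S1)] For $z\ge3$ there are weights $|\sigma_\ell|\le1$, supported
on $\ell\le z^2$, such that $\nu(b):=\sum_{\ell\mid b}\sigma_\ell$ is
non-negative, $\nu(b)=1$ for $z$-rough $b$, and
$\sum_\ell\sigma_\ell/\ell\ll1/\log z$.

\item[(S2)] Let $\Pc$ be a set of primes $p\le\sqrt M$. If one residue
class modulo each $p\in\Pc$ is removed from $M$ consecutive integers,
then $O(M\prod_{p\in\Pc}(1-1/p))$ integers remain.

\item[(V)] If $(a,r)=1$ and $|\alpha-a/r|\le1/r^2$, then for $P\ge2$,
$$
\sum_{p\le P}e(p\alpha)\ll
\big(Pr^{-1/2}+P^{4/5}+(Pr)^{1/2}\big)(\log P)^4 .
$$
\end{itemize}

Finally, let $H\ge3$ be an integer. Selberg's minorant of degree $H$ for
the arc $[-1/H,1/H]$ is at $L^1$ distance $1/(H+1)$ from the indicator of
that arc \cite[Chapter 1]{Mon}. Its mean therefore exceeds $1/H$, and its
Fourier coefficients are at most $3/H$ in modulus. Dividing by the mean
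and subtracting $1$, we obtain a real trigonometric polynomial
\begin{equation}
\label{eq:F}
F(\alpha)=\sum_{0<|h|\le H}c_he(h\alpha),\quad |c_h|\le3,\quad
F(\alpha)\le-1\ \text{ if }\|\alpha\|>\frac1H .
\end{equation}

\section{Proof of Theorem \ref{thm:order}: the normal order of $\rho(n)$}
\label{sec:order}

\subsection{Reduction to three propositions}

In this section $0<\epsilon<1/4$ is fixed. The upper bound for $\rho(n)$
rests on Propositions \ref{prop:small} and \ref{prop:large}, and the lower
bound is Proposition \ref{prop:lower}. They are proved in Sections
\ref{sec:small}, \ref{sec:large} and \ref{sec:lower}. The terms $o(x)$
are uniform in $q$ and $\Rc$.

\begin{prop}
\label{prop:small}
Let $q\le(\log x)^{22}$, and let $\Rc$ be a set of at least
$\varphi(q)(\log x)^{\epsilon-\log2}$ reduced residue classes modulo $q$.
Then all but $o(x)$ integers $n\le x$ have a divisor $d\le x^{1/4}$ whose
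class lies in $\Rc$.
\end{prop}

\begin{prop}
\label{prop:large}
Let $q\ge(\log x)^{22}$ be a denominator, and suppose that $y:=x/q$
satisfies $\log y\ge(\log x)^\epsilon$. Then
$$
\rho(n)\le(\log y)^{-\log2}(\log x)^\epsilon
$$
for all but $o(x)$ integers $n\le x$.
\end{prop}

\begin{prop}
\label{prop:lower}
We have $\rho(n)>E(x)^{-1}(\log x)^{-\epsilon}$ for all but $o(x)$
integers $n\le x$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:order} assuming Propositions
\ref{prop:small}--\ref{prop:lower}]
By Lemma \ref{lem:E} we have $E(n)\asymp E(x)$ for $x/2<n\le x$. Put
$\delta=E(x)^{-1}(\log x)^\epsilon$. As $\epsilon$ is arbitrary, and in
view of Proposition \ref{prop:lower}, it suffices to show that
$\rho(n)\ll\delta$ for all but $o(x)$ integers $n\le x$. We may assume
that $\delta<1$, i.e.\ that $E(x)>(\log x)^\epsilon$.

Let $q_j$ attain the maximum in \eqref{eq:E}. Then $q_j\ge E(x)$ and
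$(\log(3x/q_j))^{\log2}\ge E(x)$; in particular
$\log(x/q_j)\ge(\log x)^\epsilon$ for large $x$. If
$q_j\ge(\log x)^{22}$, Proposition \ref{prop:large} gives the claim.

Otherwise $q_j\le\sqrt x$. Let $a/q$ be the last convergent with
$q\le\sqrt x$, so that $q\ge q_j\ge E(x)$. If $q\ge(\log x)^{22}$, then
Proposition \ref{prop:large} applies with $y\ge\sqrt x$, and gives
$\rho(n)\ll(\log x)^{\epsilon-\log2}\ll\delta$.

There remains the case $E(x)\le q<(\log x)^{22}$. Let $\Rc$ consist of
the reduced classes $r$ with $ar\equiv s \pmod q$ for some
$1\le s\le\delta q$. Since $\delta q\ge(\log x)^\epsilon\ge
q^{\epsilon/22}$ and $q\to\infty$, inclusion--exclusion gives
$$
|\Rc|=\delta\varphi(q)+O(2^{\omega(q)})\ge\tfrac12\delta\varphi(q)
\ge\varphi(q)(\log x)^{\epsilon/2-\log2}.
$$
By Proposition \ref{prop:small}, with $\epsilon/2$ in place of
$\epsilon$, all but $o(x)$ integers $n\le x$ have a divisor
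$d\le x^{1/4}$ in $\Rc$. The denominator following $q$ exceeds $\sqrt x$,
so \eqref{eq:cf} yields $\|d\vt\|\le\delta+x^{-1/4}\le2\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}: small denominators}
\label{sec:small}

\begin{proof}
Put $w=\exp((\log x)^{\epsilon/2})$, $z=x^{1/L}$ and
$$
\Lambda:=\sum_{w<p\le z}\frac1p=(1-\epsilon/2+o(1))L .
$$
By (A1), $n_z\le x^{1/4}$ for all but $o(x)$ integers $n\le x$, so it is
enough to find a divisor of $n_z/n_w$ in $\Rc$.

The variable $v_p$ in (A3) is within $O(p^{-2})$, in total variation, of
a Poisson variable of mean $1/p$. With an error $o(1)$ in all
probabilities we may therefore replace $n_z/n_w$ by $p_1\cdots p_K$,
where $K$ is Poisson of mean $\Lambda$, each $p_i$ equals $p\in(w,z]$
with probability $1/(p\Lambda)$, and all these variables are independent.

By the Siegel--Walfisz theorem and partial summation, for $(r,q)=1$,
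$$
\sum_{\substack{w<p\le z\\ p\equiv r\ (q)}}\frac1p
=\frac\Lambda{\varphi(q)}+O\big((\log x)^{-23}\big).
$$
So, with a further error $O(\Lambda/\log x)$, we may replace the classes
of the $p_i$ by independent uniform elements $g_i$ of $(\Z/q\Z)^\times$.

Condition on $K$, and for non-empty $S\subseteq\{1,\ldots,K\}$ put
$g_S=\prod_{i\in S}g_i$. These elements are uniform and pairwise
independent: if $i\in S\setminus T$, then $g_S$ is still uniform after
conditioning on all the variables other than $g_i$, and those determine
$g_T$. By Chebyshev's inequality, the probability that no $g_S$ lies in
$\Rc$ is at most $\varphi(q)/((2^K-1)|\Rc|)$. With probability $1-o(1)$
we have $K\ge(1-\epsilon)L$, and then this bound is
$O((\log x)^{-\epsilon(1-\log2)})=o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}: large denominators}
\label{sec:large}

We first bound the weight of the frequencies for which there is no
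cancellation.

\begin{lem}
\label{lem:resonant}
Let $q$ be a denominator and let $0<|h|,|h'|\le H$. Let $\Sigma$ be the
sum of $1/(\ell m)$ over all positive integers $\ell,m\le x$ and all
divisors $u,v$ of $m$ for which
$$
\ell\,|hu-h'v|\in\Nc(1/(4q))\cap[1,x].
$$
Then $\Sigma\ll H(\log x)^7q^{-1/2}$.
\end{lem}

\begin{proof}
Write $u=gu_1$ and $v=gv_1$ with $(u_1,v_1)=1$, so that $m=gu_1v_1m_1$.
The sum over $m_1$ contributes $O(\log x)$. Fix the value
$t=|hu_1-h'v_1|\ge1$. The larger of $u_1,v_1$ is at least $t/(2H)$, and
it has at most two possible values once the smaller is given. Hence the
sum of $1/(u_1v_1)$ over these pairs is $O(H(\log x)/t)$. Putting
$N=\ell gt$, we obtain
$$
\Sigma\ll H(\log x)^2\sum_{\substack{N\le x\\ N\in\Nc(1/(4q))}}
\frac{\tau_3(N)}N ,
$$
where $\tau_3(N)$ counts the ordered factorizations of $N$ into three
factors. By \eqref{eq:cf}, distinct elements of $\Nc(1/(4q))\cup\{0\}$
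differ by at least $q$. The sum of $1/N$ over the range above is thus
$O((\log x)/q)$. Since $\sum_{N\le x}\tau_3(N)^2/N\ll(\log x)^9$, the
lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $H=\lceil(\log y)^{\log2}(\log x)^{-\epsilon}\rceil$. We show that
$\rho(n)\le1/H$ for all but $o(x)$ integers $n\le x$. This is trivial
unless $H\ge3$; note also that $H\le\log x$.

Put $z=y^{1/L}$, and write $n=mb$ with $m=n_z$. The function
$\sum_{k\mid n}\tau(k)k^{-1/2}$ has bounded mean. Together with (A1) and
(A2), this shows that, apart from $o(x)$ integers $n\le x$,
\begin{equation}
\label{eq:good m}
m\le y^{1/4},\qquad \tau(m)\ge H(\log x)^{\epsilon/2},\qquad
\sum_{k\mid m}\frac{\tau(k)}{\sqrt k}\le L .
\end{equation}
For such $m$, and with $F$ as in \eqref{eq:F}, let
$$
Z_m(\alpha):=\frac1{\tau(m)}\sum_{u\mid m}F(u\alpha).
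$$
If $\rho(mb)>1/H$, then $Z_m(b\vt)\le-1$. Since $b$ is $z$-rough, (S1)
shows that the number of remaining $n$ with $\rho(n)>1/H$ is at most
\begin{multline}
\label{eq:variance}
\sum_m\sum_{b\le x/m}\nu(b)\,|Z_m(b\vt)|^2\\
\le9\sum_m\frac1{\tau(m)^2}\sum_{u,v\mid m}\ \sum_{0<|h|,|h'|\le H}
\Big|\sum_{b\le x/m}\nu(b)\,e\big((hu-h'v)b\vt\big)\Big| ,
\end{multline}
where $m$ runs over the integers with $m=m_z$ that satisfy
\eqref{eq:good m}.

Consider first the terms with $hu=h'v$. By (S1) the inner sum is
$O(x/(m\log z))$. Given $u$ and $v$, put $k=uv/(u,v)^2$, which divides
$m$. There are at most $2H(u,v)/\max(u,v)\le2H/\sqrt k$ pairs $(h,h')$,
and each $k$ arises from at most $\tau(k)\tau(m)$ pairs $(u,v)$. So there
are at most $2HL\tau(m)$ such terms for each $m$. As
$\sum_m1/m\ll\log z$, their contribution to \eqref{eq:variance} is
$$
\ll\sum_m\frac{HL}{\tau(m)}\cdot\frac x{m\log z}
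\ll\frac{xL}{(\log x)^{\epsilon/2}}=o(x).
$$

Now suppose that $t=|hu-h'v|\ne0$. Opening $\nu$ and summing geometric
series, we see that the inner sum is at most
$$
\sum_{\ell\le z^2}\min\Big\{\frac x{\ell m},\frac1{2\|\ell t\vt\|}\Big\}
\le2qz^2+\sum_{\substack{\ell\le z^2\\ \ell t\in\Nc(1/(4q))}}
\frac x{\ell m}.
$$
The first term contributes $O(y^{1/4}H^2qz^2)=O(H^2xy^{-1/2})=o(x)$ to
\eqref{eq:variance}. In the second, $\ell t\le2Hz^2y^{1/4}\le x$. We drop
the factor $\tau(m)^{-2}$ and apply Lemma \ref{lem:resonant} to each pair
$(h,h')$, obtaining a contribution
$$
\ll xH^3(\log x)^7q^{-1/2}\le x/\log x .\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}: the lower bound}
\label{sec:lower}

Here we put $\delta=E(x)^{-1}(\log x)^{-\epsilon}$, so that
$1/\log x\le\delta=o(1)$, and take $q,Q$ as in Lemma \ref{lem:bohr}.

\begin{lem}
\label{lem:weighted}
For $y\ge3$ and $Q/2\le D\le x$,
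$$
\sum_{\substack{d\le D\\ d\in\Nc(\delta)}}2^{-\Omega(d_y)}
\ll\delta D\left(\frac L{\log\min(y,D)}\right)^{1/2}.
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:lower} assuming Lemma
\ref{lem:weighted}]
Suppose that $n\le x$ and $\rho(n)\le\delta$. Discarding $o(x)$ integers,
we may assume that $q\nmid n$. By Lemma \ref{lem:bohr} we then have
$n=dr$ with $d\in\Nc(\delta)$ and $r<2x/Q$. In particular we may assume
that $Q<2x$. Put $y=8x/Q$, so that $4<y\le x$.

We claim that $(\log y)^{\log2}\ll E(x)$. This is clear if $Q>x$. If
$Q\le x$, it follows from \eqref{eq:E}, because $Q>1/(4\delta)>E(x)$.
Hence, by (A2), we may also assume that
$2^{\Omega(n_y)}\le E(x)(\log x)^{\epsilon/2}$. As
$\Omega(n_y)=\Omega(d_y)+\Omega(r)$, the number of remaining $n$ is at
most
\begin{multline*}
E(x)(\log x)^{\epsilon/2}\sum_{r<2x/Q}2^{-\Omega(r)}
\sum_{\substack{d\le x/r\\ d\in\Nc(\delta)}}2^{-\Omega(d_y)}\\
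\ll\frac{x\sqrt L}{(\log x)^{\epsilon/2}}
\sum_{r<2x/Q}\frac{2^{-\Omega(r)}}r
\left(\frac1{\sqrt{\log y}}+\frac1{\sqrt{\log(x/r)}}\right).
\end{multline*}
In the last sum $r\le y/4\le x/4$. It is therefore $O(1)$, by dyadic
decomposition and the standard bound
$\sum_{r\le t}2^{-\Omega(r)}\ll t/\sqrt{\log2t}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
If $D\le(\log x)^2$, the bound follows from Lemma \ref{lem:bohr}.
Otherwise $M:=\lfloor\sqrt{\delta D}\rfloor\ge\lfloor D^{1/4}\rfloor$. By
Dirichlet's theorem there is $1\le k\le\sqrt{D/\delta}$ with
$\|k\vt\|\le\sqrt{\delta/D}$. If $d\in\Nc(\delta)\cap[1,D]$ and
$0\le i<M$, then $d+ik\in\Nc(2\delta)\cap[1,2D]$.

Let $\Pc_0$ be the set of primes $p\le\min(y,\sqrt M)$ not dividing $k$.
For $d\in\Z$ let $f(d)=2^{-\#\{p\in\Pc_0:\ p\mid d\}}$. The sum in the
lemma is at most
$$
\frac1M\sum_{\substack{d'\le2D\\ d'\in\Nc(2\delta)}}\
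\sum_{0\le i<M}f(d'-ik).
$$
Now $f(d)$ is the probability that a uniformly random subset of $\Pc_0$
contains no prime factor of $d$. Applying (S2) to each subset and
averaging, we find that the inner sum is
$$
\ll M\prod_{p\in\Pc_0}\Big(1-\frac1{2p}\Big)
\ll M\left(\frac{k/\varphi(k)}{\log\min(y,D)}\right)^{1/2}.
$$
Finally, $k/\varphi(k)\ll L$, and by Lemma \ref{lem:bohr} there are
$O(\delta D)$ values of $d'$.
\end{proof}

\section{Proof of Theorems \ref{thm:exp} and \ref{thm:gauss}: the limit
laws}
\label{sec:laws}

\subsection{Cells and independence}

For a denominator $q$, and for $X,K\ge1$, let
$$
\Bc(q,X,K):=\{b=p_1\cdots p_K\le X:\ q^2<p_1<\cdots<p_K\}.
$$
For $b$ in this set and $S\subseteq\{1,\ldots,K\}$ write
$b_S=\prod_{i\in S}p_i$. A {\bf cell} is a set of the form
$m\cdot\Bc(q,x/m,K)$ with $m\le q$. The divisors of an element $mb$ of a
cell are the numbers $ub_S$ with $u\mid m$.

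We need two results, proved in Section \ref{sec:cell proofs}. The first
says that most integers lie in a cell with $m$ very small compared with
$q$. The second says that on a cell any bounded number of the points
$b_S\vt$ are nearly independent.

\begin{prop}
\label{prop:cells}
Let $\vt$ be tame, and fix $\gamma,\epsilon\in(0,1)$. For large $x$ there
are disjoint cells covering all but at most $\epsilon x$ integers
$n\le x$, which involve $O(1)$ denominators $q$ and satisfy
\begin{equation}
\label{eq:cell}
\begin{gathered}
L^2\le\log q\le L^{O(1)},\qquad L/2\le K\le2L,\\
m\le q^\gamma,\qquad \tau(m)\le(\log x)^{1/10}.
\end{gathered}
\end{equation}
The implied constants depend on $\vt$, $\gamma$ and $\epsilon$.
\end{prop}

\begin{prop}
\label{prop:indep}
For each $k\ge1$ there is $c=c(k)\in(0,1)$ with the following property.
Let $q\ge\exp(L^2)$ be a denominator, let $R=q^c$, and let $X\le x$. If
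the integers $|h_S|\le R$ are indexed by the non-empty sets
$S\subseteq\{1,\ldots,K\}$, and between $1$ and $k$ of them are non-zero,
then
$$
\sum_{b\in\Bc(q,X,K)}e\Big(\vt\sum_Sh_Sb_S\Big)\ll_k XR^{-1/3}.
$$
\end{prop}

In the next two subsections we fix $k\ge2$ and $\epsilon$, and use the
cells given by Proposition \ref{prop:cells} with $\gamma=c(k)/(8k)$.
Thus $m^k\le R^{1/8}$. On a cell we write $\Bc=\Bc(q,x/m,K)$ and
$N=2^K-1$, and we note that
\begin{equation}
\label{eq:N}
(\log x)^{0.34}\le N\le(\log x)^2 .
\end{equation}
An error term attached to a cell is {\em negligible} if it is
$O((x/m)(\log x)^{-2})$. There are $O(L)$ pairs $(q,K)$, so negligible
errors sum to $o(x)$. Since $q\ge\exp(L^2)$, an error
$(x/m)(\log x)^{O(1)}R^{-1/8}$ is negligible.

\subsection{Proof of Theorem \ref{thm:exp}: the exponential law}

\begin{proof}[Proof assuming Propositions \ref{prop:cells} and
\ref{prop:indep}]
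Fix $t>0$, and on a cell put $\delta=t/(2^K\Phi(m))$. The function $\Phi$
is multiplicative with $\Phi(p)=2-1/p$, so
$\Phi(mb)=(1+o(1))2^K\Phi(m)$ uniformly on the cells. As the asserted
limit is continuous in $t$, it suffices to count the integers $n=mb$ with
$\rho(n)>\delta$.

First we dispose of the divisors of $m$. They are at most
$D=\exp(L^{O(1)})$, and $\delta\le\delta_0:=(\log x)^{-1/3}$ by
\eqref{eq:N}. By both parts of Lemma \ref{lem:bohr}, the number of
$n\le x$ having a divisor in $\Nc(\delta_0)\cap[1,D]$ is
$o(x)+O(x\delta_0\log D)=o(x)$. For the other $n$ in the cells,
$\rho(n)>\delta$ if and only if $Y(b)=0$, where
\begin{gather*}
Y(b):=\#\{S\ne\emptyset:\ b_S\vt\in\Uc\},\\
\Uc:=\{\alpha\in\R/\Z:\ \|u\alpha\|\le\delta\text{ for some }u\mid m\}.
\end{gather*}

Next we compute the measure of $\Uc$. We have
$\Uc=\bigcup_{u\mid m}\Uc_u$, where $\Uc_u$ consists of the $\varphi(u)$
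disjoint arcs of radius $\delta/u$ about the reduced fractions $a/u$. For
$u\ne v$ we use the overlap bound $|\Uc_u\cap\Uc_v|\le8\delta^2$ of
Duffin and Schaeffer \cite{DS}. Indeed, the difference of two centres is
a non-zero multiple of $(u,v)/(uv)$, and each multiple occurs at most
$(u,v)$ times. So at most $2\delta(u+v)$ pairs of arcs meet, each in
measure at most $2\delta/\max(u,v)$. By \eqref{eq:cell} and \eqref{eq:N}
it follows that
$$
|\Uc|=2\delta\Phi(m)+O\big(\delta^2\tau(m)^2\big)=\frac{2t+o(1)}N .
$$

Let $1\le j\le k$ and let $S_1,\ldots,S_j$ be distinct non-empty sets.
Proposition \ref{prop:indep} and the Erd\H{o}s--Tur\'an--Koksma
inequality \cite[Chapter 2]{KN} show that for any box
$I\subseteq(\R/\Z)^j$,
$$
\#\{b\in\Bc:\ (b_{S_1}\vt,\ldots,b_{S_j}\vt)\in I\}
=|I|\,|\Bc|+O\big((x/m)R^{-1/4}\big).
$$
The set $\Uc$ is a union of $\sum_{u\mid m}\varphi(u)=m$ arcs, so $\Uc^j$
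is a disjoint union of at most $m^k\le R^{1/8}$ boxes. Summing over these
boxes and over the sets $S_i$, we get, up to a negligible error,
$$
\sum_{b\in\Bc}\binom{Y(b)}j=\binom Nj|\Uc|^j\,|\Bc|
=\Big(\frac{(2t)^j}{j!}+o(1)\Big)|\Bc| .
$$
By the Bonferroni inequalities, the indicator of $Y=0$ differs from
$\sum_{j<k}(-1)^j\binom Yj$ by at most $\binom Yk$. Summing over the
cells, we find that the number of $n$ in them with $\rho(n)>\delta$ is
$$
\Big(\exp(-2t)+O\Big(\frac{(2t)^k}{k!}+\epsilon\Big)+o(1)\Big)x,
$$
with an absolute implied constant. Now let $k\to\infty$ and
$\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}: Weyl sums and discrepancy}

\begin{proof}[Proof assuming Propositions \ref{prop:cells} and
\ref{prop:indep}]
For an integer $1\le h\le\log x$ let
$W_h(n)=\tau(n)^{-1/2}\sum_{d\mid n}e(hd\vt)$. On a cell put
$$
G(\alpha)=\frac1{\sqrt{\tau(m)}}\sum_{u\mid m}e(hu\alpha),
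\qquad
W_h^*(mb)=2^{-K/2}\sum_{S\ne\emptyset}G(b_S\vt).
$$
Then $|W_h-W_h^*|\le(\tau(m)/2^K)^{1/2}=o(1)$.

Let $a+a'\le k$, and expand $(W_h^*)^a(\overline{W_h^*})^{a'}$ into
$(\log x)^{O(1)}$ exponentials $e(\vt\sum_Sh_Sb_S)$. In each of them at
most $k$ of the $h_S$ are non-zero, and $|h_S|\le km\log x\le R$. By
Proposition \ref{prop:indep}, those with some $h_S\ne0$ make a negligible
contribution to the sum over the cell. The others are exactly the terms
that survive when the $b_S\vt$ are replaced by independent uniform
variables $\alpha_S$. Hence, up to a negligible error,
\begin{equation}
\label{eq:moments}
\sum_{b\in\Bc}W_h^*(mb)^a\,\overline{W_h^*(mb)}^{\,a'}
=|\Bc|\cdot\mathbb E\big[Z^a\overline Z^{a'}\big],
\end{equation}
where $Z=2^{-K/2}\sum_{S\ne\emptyset}G(\alpha_S)$.

The $N$ summands of $Z$ are independent, with
$\mathbb EG=\mathbb EG^2=0$, $\mathbb E|G|^2=1$, and
$\mathbb E|G|^r\le\tau(m)^{(r-2)/2}$ for $r\ge2$. On expanding the
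expectation in \eqref{eq:moments}, terms in which some $S$ occurs just
once vanish. Of the rest, those in which some $S$ occurs at least three
times contribute $O((\tau(m)/N)^{1/2})=o(1)$. Counting pairings, we see
that the expectation is $a!+o(1)$ if $a=a'$, and $o(1)$ otherwise. These
are the moments of a standard complex Gaussian. Letting $k\to\infty$ and
$\epsilon\to0$ slowly with $x$, we obtain the first assertion by the
method of moments.

Koksma's inequality gives $\sqrt{\tau(n)}\,|W_1(n)|\ll\Delta(n)$. The
limit law has no atom at $0$, so the lower bound for $\Delta(n)$ follows.
For the upper bound we use the Erd\H{o}s--Tur\'an inequality,
$$
\frac{\Delta(n)}{\sqrt{\tau(n)}}\ll\frac{\sqrt{\tau(n)}}{\log x}
+\sum_{h\le\log x}\frac{|W_h(n)|}h .
$$
The first term is at most $1$ for all but $o(x)$ integers $n\le x$. By
\eqref{eq:moments} with $a=a'=1$, the sum of $|W_h(n)|^2$ over all the
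cells is $O(x)$, uniformly in $h$. The sum of the second term over the
cells is therefore $O(xL)$. Markov's inequality completes the proof,
since $\epsilon$ is arbitrary.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:cells} and \ref{prop:indep}}
\label{sec:cell proofs}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
Let $J$ be a large constant. By \eqref{eq:tame}, every interval
$[T,T^C]$ with $T$ large contains the logarithm of a denominator. We may
therefore choose denominators $q^{(1)}<\cdots<q^{(J)}$ with
$$
L^2\le\log q^{(i)}\le L^{O(1)},\qquad
\log q^{(i)}=o(\log q^{(i+1)}).
$$
Put $w_i=(q^{(i)})^2$ and $w_0=1$.

In the model (A3), the $J$ events
$n_{w_i}/n_{w_{i-1}}\le w_i^{\gamma/4}$ are independent. Let $\beta$ be a
small constant multiple of $\gamma$. The $i$-th event occurs if $n$ has
no prime factor in $(w_i^\beta,w_i]$ and
$n_{w_i^\beta}\le w_i^{\gamma/4}$. These two conditions are independent.
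The first has probability $\beta+o(1)$ by Mertens' theorem, and the
second has probability at least $1/2$ by Markov's inequality, as in (A1).
So at least one of the $J$ events occurs with probability
$\ge1-(1-\beta/3)^J$, and we choose $J$ to make this at least
$1-\epsilon/2$. By (A1), we also have $n_{w_{i-1}}\le w_i^{\gamma/4}$ for
every $i$, apart from $o(x)$ integers $n\le x$.

Thus all but $(\epsilon/2+o(1))x$ integers $n\le x$ satisfy
$n_{w_i}\le(q^{(i)})^\gamma$ for some $i$. Take the least such $i$, and
put $q=q^{(i)}$, $m=n_{w_i}$, $b=n/m$ and $K=\omega(b)$. Discard the
$O(x/w_1)$ integers for which $b$ is not squarefree. Discard also those
for which $\tau(m)$ or $K$ violates \eqref{eq:cell}; by (A2) there are
$o(x)$ of them. The minimality of $i$ is a condition on $m$ alone, so
what remains is a disjoint union of complete cells.
\end{proof}

For Proposition \ref{prop:indep} we need to know that a multilinear
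polynomial seldom takes values in a thin Bohr set. The following lemma is
proved in Appendix \ref{apx:multilinear}.

\begin{lem}
\label{lem:multilinear}
Let $q$ be a denominator and $x\ge3$. Let $\Ac$ be a non-zero polynomial
in $s\ge0$ variables, of degree at most one in each, with integer
coefficients of modulus at most $B$. Suppose that $T\ge1$, $BT^{3^s}<q$
and $\eta\le2^{-s-1}/q$. Then
$$
\sum_{\substack{q<u_1,\ldots,u_s\le x\\
\|\Ac(u_1,\ldots,u_s)\vt\|\le\eta}}\frac1{u_1\cdots u_s}
\le\frac{s(2\log x)^s}T .
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:indep} assuming Lemma
\ref{lem:multilinear}]
We take $c=1/(5\cdot3^{2^k})$. Let $S_1,\ldots,S_{k'}$, with $k'\le k$,
be the sets for which $h_S\ne0$, and fix $i\in S_1$. Write $b=p_ib^*$.
Given $b^*$, the prime $p_i$ runs over a subinterval of $(q^2,P]$, where
$P=X/b^*$. The phase is $p_iA(b^*)\vt$ plus a term independent of $p_i$,
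where
$$
A(b^*)=\sum_{j:\ i\in S_j}h_{S_j}\,b_{S_j\setminus\{i\}} .
$$
By Dirichlet's theorem there is a reduced fraction $a/r$ with $r\le P/R$
and $|rA(b^*)\vt-a|\le R/P$. If $r>R$, then (V) bounds the sum over $p_i$
by $O(PR^{-1/2}(\log x)^4)$. Otherwise we bound it trivially by $P$. The
whole sum is therefore
\begin{equation}
\label{eq:split}
\ll XR^{-1/2}(\log x)^5
+X\sum_{r\le R}\ \sum_{b^*:\ \|rA(b^*)\vt\|\le R/q^2}\frac1{b^*} .
\end{equation}

Partition the indices $i'\ne i$ according to the set
$\{j:\ i'\in S_j\}$. This gives $s\le2^k$ non-empty classes. Let
$u_1,\ldots,u_s$ be the products of the primes $p_{i'}$ over these
classes, so that $b^*=u_1\cdots u_s$ and $q<u_l\le x$. Then $A(b^*)$ is a
fixed polynomial in $u_1,\ldots,u_s$, of degree at most one in each.
Distinct sets $S_j$ containing $i$ give distinct monomials, so this
polynomial is non-zero and its coefficients are at most $R$ in modulus.

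Apply Lemma \ref{lem:multilinear} to $r$ times this polynomial, with
$B=T=R^2$ and $\eta=R/q^2$. By the choice of $c$, its hypotheses hold for
large $x$. The second term of \eqref{eq:split} is thus
$O_k(XR^{-1}(\log x)^{2^k})$. Since $R\ge\exp(cL^2)$, both terms are
$O_k(XR^{-1/3})$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:multilinear}: multilinear polynomials
in Bohr sets}
\label{apx:multilinear}

\begin{proof}
We argue by induction on $s$. If $s=0$, then $\Ac$ is a non-zero integer
of modulus less than $q$. By \eqref{eq:cf} we have
$\|\Ac\vt\|>1/(2q)\ge\eta$, and the sum is empty.

For $s\ge1$ write $\Ac=u_s\Ac_1+\Ac_0$, where $\Ac_0$ and $\Ac_1$ are
polynomials in $u'=(u_1,\ldots,u_{s-1})$. If $\Ac_1=0$, we apply the
induction hypothesis to $\Ac_0$ and use $\sum_{q<u_s\le x}1/u_s\le\log x$.
Suppose then that $\Ac_1\ne0$. Given $u'$, call $u_s\in(q,x]$
{\em admissible} if $\|\Ac(u',u_s)\vt\|\le\eta$.

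If no two admissible values are within $T$ of each other, then the $i$-th
of them is at least $iT$, since $q>T$. The sum of their reciprocals is
then at most $(2\log x)/T$. Such $u'$ contribute at most $(2\log x)^s/T$
in total.

For every other $u'$, subtracting two admissible values gives an integer
$1\le g\le T$ with $\|g\Ac_1(u')\vt\|\le2\eta$. We apply the induction
hypothesis to $g\Ac_1$, with $(BT,T^2,2\eta)$ in place of $(B,T,\eta)$.
This is allowed because $BT\cdot T^{2\cdot3^{s-1}}\le BT^{3^s}<q$.
Summing over $g$, and trivially over $u_s$, we find that these $u'$
contribute at most
$$
T\cdot\log x\cdot\frac{(s-1)(2\log x)^{s-1}}{T^2}
\le\frac{(s-1)(2\log x)^s}T .
$$
Adding the two contributions completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dab} H. Daboussi,
Fonctions multiplicatives presque p\'eriodiques B,
{\em Ast\'erisque} {\bf 24--25} (1975), 321--324.

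\bibitem{Dav} H. Davenport,
{\em Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer,
Khintchine's problem in metric Diophantine approximation,
{\em Duke Math. J.} {\bf 8} (1941), 243--255.

\bibitem{DHT} Y. Dupain, R. R. Hall and G. Tenenbaum,
Sur l'\'equir\'epartition modulo 1 de certaines fonctions de diviseurs,
{\em J. London Math. Soc.} (2) {\bf 26} (1982), 397--411.

\bibitem{Ell} P. D. T. A. Elliott,
{\em Probabilistic Number Theory I}, Springer, 1979.

\bibitem{E65} P. Erd\H{o}s,
On the distribution of divisors of integers in the residue classes
(mod $d$), {\em Bull. Soc. Math. Gr\`ece} {\bf 6} (1965), 27--36.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi,
Probabilistic methods in group theory,
{\em J. Analyse Math.} {\bf 14} (1965), 127--138.

\bibitem{HT} R. R. Hall and G. Tenenbaum,
{\em Divisors}, Cambridge University Press, 1988.

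\bibitem{IK} H. Iwaniec and E. Kowalski,
{\em Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{KT} S. Kerner and G. Tenenbaum,
Sur la r\'epartition divisorielle normale de $\vt d$ (mod 1),
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 137} (2004), 255--272.

\bibitem{KN} L. Kuipers and H. Niederreiter,
{\em Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Mon} H. L. Montgomery,
{\em Ten Lectures on the Interface between Analytic Number Theory and
Harmonic Analysis}, American Mathematical Society, 1994.

\bibitem{T96} G. Tenenbaum,
Uniform distribution on divisors and Behrend sequences,
{\em Enseign. Math.} (2) {\bf 42} (1996), 153--197.

\bibitem{T99} G. Tenenbaum,
Crible d'\'Eratosth\`ene et mod\`ele de Kubilius,
in {\em Number Theory in Progress}, Vol.~2, de Gruyter, 1999, 1099--1129.

\bibitem{T13} G. Tenenbaum,
Some of Erd\H{o}s' unconventional problems in number theory, thirty-four
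years later, in {\em Erd\H{o}s Centennial}, Bolyai Soc. Math. Stud.
{\bf 25} (2013), 651--681; arXiv:1908.00488.

\bibitem{T15} G. Tenenbaum,
{\em Introduction to Analytic and Probabilistic Number Theory}, 3rd ed.,
American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
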